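\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1.}\par\nobreak\smallskip\nobreak}

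\title{A short proof of localized nonuniqueness for the\\ inhomogeneous Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of X.~Li's localized approximation
theorem for the inhomogeneous incompressible Navier--Stokes equations on
$\TT^3$. For $0<s<3/2$ and $p>1$ close to one, the theorem provides weak
solutions in $C_tL^p\times C_tH^s$, with density bounded away from zero,
which are close to prescribed fields inside a space--time cylinder and
equal to a given smooth solution outside it. Our range of $p$ contains
the original one, and our pressure belongs to $C_tL^1$.

We use a single defect, a symmetric space--time matrix controlled
pointwise by its time--time entry, and we perturb by derivatives of
compactly supported potentials. The iteration then needs no inverse
divergence and no moment corrections, and it propagates only one
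derivative.
\end{abstract}

\tableofcontents

\section{Introduction}

An incompressible viscous fluid of variable density on
$\TT^3=\RR^3/\ZZ^3$ is governed by
\begin{equation}\label{eq:INS}
\left\{
\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\Pi-\Delta u&=0,\\
\dv u&=0.
\end{aligned}
\right.
\end{equation}
The classical theory, for which we refer to Lions~\cite{Lions}, concerns
bounded densities and solutions obeying an energy inequality.
Li~\cite{Li} recently showed that outside this class a smooth solution can
be altered inside any space--time cylinder without any effect on the
exterior. The velocity may have any Sobolev regularity below $3/2$, and
the density stays bounded away from zero.

Most of the work in \cite{Li} goes into keeping the perturbations
compactly supported and the density positive. Our purpose is to prove the
same theorem by a scheme in which compact support is automatic and
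positivity rests on one pointwise inequality. The class of solutions is
that of \cite{Li}.

\begin{defin}[Weak solutions]\label{def:weak}
Given $0<s<3/2$ and $1<p<\infty$, we call $(\rho,u,\Pi)$ a weak solution if
\[
\rho\in C_tL^p,\qquad u\in C_tH^s,\qquad
\rho u,\ \rho u\otimes u\in C_tL^1,\qquad
\operatorname*{ess\,inf}\rho>0,
\]
$\Pi$ is a distribution, and \eqref{eq:INS} is satisfied in
$\mathcal D'((0,1)\times\TT^3)$.
\end{defin}

\subsection{Main results}

Let $Q=I\times B$, where $I\Subset(0,1)$ is an open interval and
$B\subset\TT^3$ is an open ball with center $x_0$ and radius $r_B<1/4$,
viewed also as a ball in $\RR^3$. For $0<s<3/2$ put
\begin{equation}\label{eq:exponents}
N=\Bigl\lceil\frac{48}{3-2s}\Bigr\rceil,\qquad b=10N,\qquad
p_*(s)=1+b^{-2}.
\end{equation}

\begin{theo}[Localized approximation]\label{thm:main}
Let $0<s<3/2$ and $1<p<p_*(s)$. On $[0,1]\times\TT^3$, consider a smooth
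solution $(\bar\rho,\bar u,\bar\Pi)$ of \eqref{eq:INS} with $\bar\rho>0$, a
smooth function $\rho_*>0$, and a smooth divergence-free field $u_*$.
Suppose that $\rho_*-\bar\rho$ and $u_*-\bar u$ have compact support in
$Q$, and that for every $t$
\begin{equation}\label{eq:moments}
\int_B(\rho_*-\bar\rho)\dd x=0,\qquad
\int_B(x-x_0)(\rho_*-\bar\rho)\dd x=0.
\end{equation}
For each $\delta>0$ there is then a weak solution $(\rho,u,\Pi)$, equal to
$(\bar\rho,\bar u,\bar\Pi)$ outside a compact subset of $Q$, such that
$\Pi\in C_tL^1$ and
\[
\|\rho-\rho_*\|_{C_tL^p}+\|u-u_*\|_{C_tH^s}<\delta,\qquad
\rho\ge\rho_*-\delta\quad\text{a.e.}
\]
\end{theo}

\begin{remark}[Comparison with the original statement]
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{Li}. There the pressure
lies in $L^1_{t,x}$, and the range is $p<1+\gamma N_0^{-10}$ with
$\gamma<10^{-3}$ and an integer $N_0\ge1/\gamma$ satisfying
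$N_0(3/2-s)>s+2$. These conditions give $N\le12N_0$, and hence
$b^2\le14400N_0^2<N_0^{10}/\gamma$.
\end{remark}

Nonuniqueness follows as in \cite[Corollary~1.1]{Li}.

\begin{cor}[Nonuniqueness]\label{cor:nonunique}
For $s$, $p$ and $(\bar\rho,\bar u,\bar\Pi)$ as above, $(\bar\rho,\bar u)$
is the limit in $C_tL^p\times C_tH^s$ of a sequence of distinct weak
solutions with $\rho\ge\frac12\min\bar\rho$, each equal to
$(\bar\rho,\bar u,\bar\Pi)$ outside a compact subset of $Q$.
\end{cor}

\subsection{Main ideas of the proof}

\subsubsection*{A defect which carries mass}

The two evolution equations say that a symmetric $4\times4$ matrix
$\cF(\rho,u,\Pi)$ has zero space--time divergence. We relax this to
$\Div(\cF+M)=0$. The entry $\sigma=M_{00}$ represents mass which has not
yet been put into the density, and the main inductive hypothesis is
\begin{equation}\label{eq:intro-cone}
|M|\le c_0\,\omega\,\sigma .
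\end{equation}
It implies that, up to a pressure, $M=\sum_ka_k\,\xi_k\otimes\xi_k$ with
$a_k\ge0$, $\xi_k=(1,\omega k)$ and $k\in\{-1,0,1\}^3$. Thus the defect
consists of $27$ clouds of matter with constant velocities. One step
concentrates each cloud into small bumps, adds them to $\rho$, and changes
$u$ near each bump so that it is close to $\omega k$ there. The bumps are
nonnegative, so they cannot spoil the lower bound for $\rho$.

\subsubsection*{Local potentials}

Concentration replaces $a_k$ by $a_k\Theta_k$, where $\Theta_k$ is a
periodic array of bumps traveling with velocity $\omega k$. The difference
$a_k(\Theta_k-1)\xi_k\otimes\xi_k$ is the leading part of a symmetric,
exactly divergence-free matrix made of second derivatives of a compactly
supported function. Adding that matrix preserves both the equations and
the compact support, with nothing left to solve for.

\subsubsection*{A halo around each bump}

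It remains to recover \eqref{eq:intro-cone}. In the rescaled position $y$
relative to a bump, every error is bounded by a small multiple of
$|y|^{-2}$. In three dimensions this function is locally integrable and
equals $\Delta\log|y|$. Adding a mollified logarithm to the same potential
therefore surrounds each bump with a halo of small mass which dominates
all the errors. We leave the halo in the defect, where it provides the new
$\sigma$.

\subsection{Related work}

The theorem and several ingredients of our proof are due to Li~\cite{Li}.
From that paper we take the use of nonnegative traveling bumps to correct
both equations, the localized curl which gives a bump its velocity, and
the choice of the concentration as a large power of the frequency. The
idea of covering the new errors pointwise by a small additional density is
also Li's. It is implemented there by a stationary profile concentrated
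along lines, together with a cutoff whose derivative is bounded by a power
of the cutoff. Our halo is a traveling version of that profile, and we use
a cutoff of the same kind.

Symmetric space--time matrices and their second-order potentials were used
in convex integration by De Lellis and Sz\'ekelyhidi~\cite{DLS}; see
Gallenm\"uller~\cite{Gal} for variable density. Positive rank-one
decompositions go back to Nash~\cite{Nash}, and our $27$ velocities are
familiar from lattice Boltzmann schemes. Concentration was introduced for
the Navier--Stokes equations by Buckmaster and Vicol~\cite{BV} and for the
transport equation by Modena and Sz\'ekelyhidi~\cite{MSz}. Traveling bumps
appear in Modena--Sattig~\cite{MS}, and nonnegative ones in
Bru\`e--Colombo--De Lellis~\cite{BCD}. For the compressible equations,
Huang and Zhou~\cite{HZ} dominate their leading stress errors by a
divergence-free positive semidefinite tensor of small integral, which
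plays a role similar to that of the halo. Lemma~\ref{lem:double} is known,
see for instance Mao--Oh--Tao~\cite{MOT}; we include a proof.

Our contribution is to run the iteration on \eqref{eq:intro-cone}, with
bumps and halos generated by one local potential. This removes the
following parts of the proof in \cite{Li}:
\begin{itemize}
\item the periodic, Bogovskii and symmetric inverse divergences, with
their commutator and far-field estimates;
\item the correctors for mass, first moment and angular momentum;
\item the stationary corrector and its chain of nested cutoffs;
\item the improved H\"older inequality, which is replaced by conservation
of mass;
\item the separate regularization stage and its $C^{20}$ bounds.
\end{itemize}
None of the cited results is used in the proof.

\subsection{Organization of the paper}

In Section~\ref{sec:iteration} we reduce the main results to
Proposition~\ref{prop:step}. Section~\ref{sec:prelim} contains the
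elementary lemmas. The fields in the proposition are defined in
Section~\ref{sec:construction} and estimated in
Section~\ref{sec:estimates}.

\subsection{Notation}

Space--time indices run from $0$ to $3$, and $0$ refers to time. A vector
$v\in\RR^3$ is identified with $(0,v)\in\RR^4$. Likewise a $3\times3$
matrix is identified with the $4\times4$ matrix whose row and column of
index $0$ vanish; this applies to the $3\times3$ identity $\Id$. We write
$\Sym_n$ for the symmetric $n\times n$ matrices, $|\cdot|$ for Euclidean
norms, and
\[
(v\otimes w)_{ij}=v_iw_j,\qquad
(\Div M)_i=\partial_tM_{i0}+\sum_{j=1}^3\partial_jM_{ij}.
\]
The symbols $\nabla$, $\dv$, $\curl$, $\Delta$ are spatial, whereas
$\partial^j$ stands for any space--time derivative of order $j$. The norm
$\|\cdot\|_{C^j}$ includes time derivatives, and $C_tX=C([0,1];X)$. The
closed $\tau$-neighborhood of a compact set $K\subset\RR\times\TT^3$ is
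$K[\tau]$.

Constants $C$ depend only on $s$, while $C_*$ may also depend on $Q$ and
on the fields in Theorem~\ref{thm:main}. We fix
$\beta\in C_c^\infty(B(0,2))$ on $\RR^3$ with $\beta=1$ on $B(0,1)$. The
index $k$ always ranges over $\{-1,0,1\}^3$.

\section{The iteration and proof of the main results}\label{sec:iteration}

\subsection{The approximate system}

For a velocity $u$ write $U=(1,u)$, and similarly $U_*$, $U^+$, $U_n$. Put
\[
\cF(\rho,u,\Pi)=\rho\,U\otimes U+\Pi\Id-\nabla u-\nabla u^T\in\Sym_4 .
\]
When $\dv u=0$, the first two equations of \eqref{eq:INS} read
$\Div\cF(\rho,u,\Pi)=0$. Let $c_0>0$ be the absolute constant of
Lemma~\ref{lem:geometric}.

\begin{defin}[Approximate solutions]\label{def:approx}
An approximate solution is a smooth quadruple $Z=(\rho,u,\Pi,M)$ on
$[0,1]\times\TT^3$, with $M$ valued in $\Sym_4$, such that
\begin{equation}\label{eq:approx}
\Div\bigl(\cF(\rho,u,\Pi)+M\bigr)=0,\qquad \dv u=0.
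\end{equation}
We write $\sigma=M_{00}$, and say that $Z$ has level $\omega$ if
\begin{equation}\label{eq:level}
|M|\le c_0\,\omega\,\sigma,\qquad |u|\le\omega,\qquad
\|(\rho,u,M)\|_{C^1}\le\omega^b .
\end{equation}
The first two inequalities are pointwise. In particular $\sigma\ge0$.
\end{defin}

\subsection{The initial defect}

The conditions \eqref{eq:moments} are used only to start the iteration.

\begin{lem}[Initial approximate solution]\label{lem:initial}
In the setting of Theorem~\ref{thm:main} there is a compact set
$K_0\subset Q$ with the following property. For every sufficiently large
$\omega_0$ there is an approximate solution
$Z_0=(\rho_*-\sigma_0,u_*,\bar\Pi,M_0)$ of level $\omega_0$, equal to
$(\bar\rho,\bar u,\bar\Pi,0)$ outside $K_0$, with
$0\le\sigma_0=(M_0)_{00}\le C_*/\omega_0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:double}, $\rho_*-\bar\rho=\dv\dv A$ for some
$A\in C_c^\infty(Q;\Sym_3)$. With the operator $\cP_0$ of
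Lemma~\ref{lem:potential}, set
\[
M_*=\cP_0A+\cF(\bar\rho,\bar u,\bar\Pi)-\cF(\rho_*,u_*,\bar\Pi).
\]
Then $(\rho_*,u_*,\bar\Pi,M_*)$ solves \eqref{eq:approx}, $M_*$ has compact
support in $Q$, and $(M_*)_{00}=0$. Choose $\chi_*\in C_c^\infty(Q;[0,1])$
equal to one on the supports of $M_*$, $\rho_*-\bar\rho$ and
$u_*-\bar u$. Put $K_0=\supp\chi_*$ and
\[
\sigma_0=\frac{2\|M_*\|_\infty}{c_0\,\omega_0}\,\chi_*,\qquad
M_0=M_*+\sigma_0\,U_*\otimes U_* .
\]
Moving $\sigma_0U_*\otimes U_*$ from $\cF$ to the defect does not affect
\eqref{eq:approx}. Since $|M_0|\le(\frac12c_0\omega_0+|U_*|^2)\sigma_0$
and the $C^1$ norms stay bounded as $\omega_0\to\infty$, \eqref{eq:level}
holds for large $\omega_0$.
\end{proof}

\subsection{The iteration}

The following proposition is proved in Sections~\ref{sec:construction}
and~\ref{sec:estimates}.

\begin{prop}[One step]\label{prop:step}
Let $\omega$ be an integer, sufficiently large in terms of $s$, and put
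$\Lambda=\omega^b$. Let $Z$ be an approximate solution of level $\omega$
whose defect $M$ is supported in a compact set $K$ with
$K[2/\Lambda]\subset(0,1)\times\TT^3$. Then there is an approximate
solution $Z^+$ of level $\Lambda$, equal to $Z$ outside $K[2/\Lambda]$,
such that
\begin{gather}
\|\sigma^+\|_{C_tL^1}\le\Lambda^{-3},\qquad
\|u^+-u\|_{C_tH^s}\le\Lambda^{-3},\qquad
\rho^+\ge\rho-\Lambda^{-3},\label{eq:step-small}\\
\|\rho^+-\rho\|_{C_tL^1}\le\|\sigma\|_{C_tL^1}+\Lambda^{-3},
\label{eq:step-mass}\\
\|\rho^+U^+\otimes U^+-\rho\,U\otimes U\|_{C_tL^1}
+\|\Pi^+-\Pi\|_{C_tL^1}
\le C\omega^2\bigl(\|\sigma\|_{C_tL^1}+\Lambda^{-3}\bigr).
\label{eq:step-flux}
\end{gather}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume $\delta<\min\rho_*$. Take a large integer $\omega_0$ and put
$\omega_{n+1}=\omega_n^b$. For each $\kappa>0$,
\begin{equation}\label{eq:sum}
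\sum_{n\ge0}\omega_n^{-\kappa}\longrightarrow0
\qquad\text{as }\omega_0\to\infty .
\end{equation}
In particular, we can arrange that
$K_\infty=K_0[\sum_{n\ge1}2/\omega_n]\subset Q$. Starting from
Lemma~\ref{lem:initial} and applying Proposition~\ref{prop:step}
repeatedly, we obtain approximate solutions $Z_n$ of level $\omega_n$. All
of them equal $(\bar\rho,\bar u,\bar\Pi,0)$ outside $K_\infty$, and
$\|\sigma_n\|_{C_tL^1}\le\omega_n^{-3}$ for $n\ge1$.

\proofstep{Step 1: The density and the velocity}
For $n\ge0$, the increment $\rho_{n+1}-\rho_n$ is at most
$C_*\omega_n^{-1}$ in $C_tL^1$ by \eqref{eq:step-mass}, and at most
$2\omega_n^{b^2}$ in $L^\infty$ by \eqref{eq:level}. Interpolation gives
\[
\|\rho_{n+1}-\rho_n\|_{C_tL^p}\le C_*\omega_n^{-\kappa},\qquad
\kappa=\frac{1-b^2(p-1)}{p}>0 .
\]
Together with \eqref{eq:step-small}, this shows that $(\rho_n,u_n)$ has a
limit $(\rho,u)$ in $C_tL^p\times C_tH^s$, and that
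\[
\|\rho-\rho_*\|_{C_tL^p}+\|u-u_*\|_{C_tH^s}
\le C_*\sum_{n\ge0}\omega_n^{-\kappa},\qquad
\rho\ge\rho_*-\frac{C_*}{\omega_0}-\sum_{n\ge1}\omega_n^{-3}.
\]
By \eqref{eq:sum}, both inequalities of the theorem hold when $\omega_0$ is
large. In particular $\rho$ has a positive lower bound.

\proofstep{Step 2: The equations}
For $n\ge1$ the right side of \eqref{eq:step-flux} is at most
$C/\omega_n$. Hence $\Pi_n$ converges in $C_tL^1$ to some $\Pi$, and
$\rho_nU_n\otimes U_n$ converges in the same space. For each $t$, a
subsequence of $(\rho_n(t),u_n(t))$ converges almost everywhere, so the
second limit is $\rho\,U\otimes U$. Thus $\rho u$ and $\rho u\otimes u$
belong to $C_tL^1$. Finally, \eqref{eq:level} gives
$\|M_n\|_{C_tL^1}\le c_0\omega_n^{-2}$ for $n\ge1$. Passing to the limit
in \eqref{eq:approx} in the sense of distributions yields \eqref{eq:INS}.
The limit equals $(\bar\rho,\bar u,\bar\Pi)$ outside $K_\infty$.
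\end{proof}

\subsection{Proof of Corollary~\ref{cor:nonunique}}

\begin{proof}
Take $g=\Delta\varphi\not\equiv0$ with $\varphi\in C_c^\infty(Q)$ and
$|g|\le\frac14\min\bar\rho$. Its mass and first moment vanish. For $j\ge1$
put $e_j=2^{-j}\|g\|_{C_tL^p}$, and apply the theorem with
$\rho_*=\bar\rho+2^{-j}g$, $u_*=\bar u$ and $\delta=e_j/4$. The resulting
solutions converge to $(\bar\rho,\bar u)$ and have density at least
$\frac12\min\bar\rho$. They are distinct because the numbers
$\|\rho-\bar\rho\|_{C_tL^p}$ lie in the disjoint intervals
$(\frac34e_j,\frac54e_j)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Potentials}

The first lemma produces divergence-free symmetric matrices by
differentiation. The second is needed only for the initial defect.

\begin{lem}[Space--time potential]\label{lem:potential}
Let $V\in\RR^3$, $\xi=(1,V)$ and $D=\partial_t+V\cdot\nabla$. For a smooth
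$\Sym_3$-valued field $A$, put
\[
\cP_VA=(\dv\dv A)\,\xi\otimes\xi-\xi\otimes(D\dv A)
-(D\dv A)\otimes\xi+D^2A .
\]
Then $\cP_VA$ is symmetric, $\Div\cP_VA=0$, and $(\cP_VA)_{00}=\dv\dv A$.
For a scalar function $f$,
\begin{equation}\label{eq:scalar-potential}
\cP_V(f\Id)=(\Delta f)\,\xi\otimes\xi-\xi\otimes D\nabla f
-D\nabla f\otimes\xi+(D^2f)\Id .
\end{equation}
\end{lem}

\begin{proof}
The space--time divergences of the four terms are
\[
(D\dv\dv A)\,\xi,\qquad -(D\dv\dv A)\,\xi,\qquad
-D^2\dv A,\qquad D^2\dv A,
\]
and their sum is zero. The other assertions follow from the definition.
\end{proof}

\begin{lem}[Double divergence]\label{lem:double}
If $g\in C_c^\infty(Q)$ satisfies $\int_Bg\dd x=0$ and
$\int_B(x-x_0)g\dd x=0$ for all $t$, then $g=\dv\dv A$ for some
$A\in C_c^\infty(Q;\Sym_3)$.
\end{lem}

\begin{proof}
We work in $\RR^3$ with $x_0=0$. For $f_1,f_2\in C_c^\infty(\RR^3)$ set
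\[
\cB[f_1,f_2](x)=\int_{\RR^3}\int_0^1(1-\tau)\,(y\otimes y)\,
f_1(y)f_2(x-\tau y)\dd\tau\dd y .
\]
Taylor's formula for $\tau\mapsto f_2(x-\tau y)$ gives
\[
\dv\dv\cB[f_1,f_2]=f_1*f_2-\Bigl(\int f_1\Bigr)f_2
+\Bigl(\int yf_1\Bigr)\cdot\nabla f_2 .
\]
Choose $R<r_B$ such that $g=0$ for $|x|\ge R$, and an even function
$\phi\in C_c^\infty(B(0,r_B-R))$ of integral one. The field
$A(t)=\cB[g(t),\phi]-\cB[\phi,g(t)]$ is smooth, has compact support in
$Q$, and satisfies $\dv\dv A=g*\phi-(\phi*g-g)=g$.
\end{proof}

\subsection{Velocities and trajectories}

We next decompose a defect into $27$ rank-one pieces, and choose starting
points so that bumps with different velocities never meet.

\begin{lem}[Geometric lemma]\label{lem:geometric}
There is an absolute constant $c_0>0$ with the following property. Let
$\omega\ge1$ and $\xi_k=(1,\omega k)$. There are linear maps
$\alpha_k:\Sym_4\to\RR$, of norm at most $C$, such that
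\begin{equation}\label{eq:geometric}
\sum_k\alpha_k(M)\,\xi_k\otimes\xi_k=M+\tfrac23\omega^2M_{00}\Id ,
\end{equation}
and $\alpha_k(M)\ge0$ whenever $|M|\le c_0\omega M_{00}$.
\end{lem}

\begin{proof}
The matrices $(1,k)\otimes(1,k)$ span $\Sym_4$. Indeed, if $S$ is
orthogonal to all of them, the quadratic polynomial
$v\mapsto(1,v)\cdot S(1,v)$ vanishes on $\{-1,0,1\}^3$, hence identically,
and so $S=0$. Fix linear maps $\ell_k$ with
$S=\sum_k\ell_k(S)\,(1,k)\otimes(1,k)$ for all $S\in\Sym_4$.

Let $e_0=(1,0,0,0)$ and $T=\operatorname{diag}(1,\omega,\omega,\omega)$,
and define
\[
\alpha_k(M)=\tfrac1{27}M_{00}
+\ell_k\bigl(T^{-1}(M-M_{00}\,e_0\otimes e_0)T^{-1}\bigr).
\]
Then \eqref{eq:geometric} follows from $\xi_k=T(1,k)$ and
$\frac1{27}\sum_k\xi_k\otimes\xi_k=e_0\otimes e_0+\frac23\omega^2\Id$. The
argument of $\ell_k$ has norm at most $|M|/\omega$, so we may take
$c_0=(27\max_k\|\ell_k\|)^{-1}$.
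\end{proof}

\begin{lem}[No collisions]\label{lem:collisions}
There are points $y_k\in\RR^3$ and a number $d_0\in(0,1)$ such that
$\dist\bigl(y_k-y_l+\tau(k-l),\ZZ^3\bigr)\ge d_0$ for all $\tau\in\RR$ and
all distinct $k,l\in\{-1,0,1\}^3$.
\end{lem}

\begin{proof}
For almost every choice of the points, each difference $y_k-y_l$ avoids
the null set $\RR(k-l)+\ZZ^3$. The distances in question are then finitely
many positive, continuous, $1$-periodic functions of $\tau$.
\end{proof}

\subsection{The bump and its halo}

Write $d(y)=\dist(y,\ZZ^3)$. The bump $\Theta$ is a mollified Dirac mass,
and the halo $h$ is comparable to a mollification of $d^{-2}$.

\begin{lem}[Profiles]\label{lem:profiles}
For $\mu\ge8$ there are $\Phi,\Psi\in C^\infty(\TT^3)$ with
$\|(\Phi,\Psi)\|_{C^3}\le C\mu^4$ such that $\Theta=1+\Delta\Phi$ and
$h=1+\Delta\Psi$ satisfy
\begin{gather}
0\le\Theta\le C\mu^3\,\mathbf 1_{\{d<1/\mu\}},\qquad h\le C\mu^2,
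\label{eq:profile-upper}\\
1+|\Phi|+|\nabla\Phi|+|\Psi|+|\nabla\Psi|
+\mu^2\,\mathbf 1_{\{d\le2/\mu\}}\le Ch .
\label{eq:profile-lower}
\end{gather}
\end{lem}

\begin{proof}
We define two singular functions on $[-\frac12,\frac12]^3$ and extend them
periodically. The Laplacian of $-\beta(5y)/(4\pi|y|)$ is the Dirac mass
$\delta_0$ plus a smooth function of mean $-1$. Adding a suitable smooth
periodic function therefore gives $\Phi^0$ with $1+\Delta\Phi^0=\delta_0$.
Next let $\Psi^0=c\,\beta(5y)\log|y|$. Since $\Delta\log|y|=|y|^{-2}$ in
$\mathcal D'(\RR^3)$, we have $\Delta\Psi^0=c\,(d^{-2}+O(1))$. As $d\le1$,
for a small absolute constant $c>0$ we obtain
\begin{equation}\label{eq:singular}
c\,d^{-2}\le1+\Delta\Psi^0\le Cd^{-2},\qquad
1+|\Phi^0|+|\nabla\Phi^0|+|\Psi^0|+|\nabla\Psi^0|\le Cd^{-2}.
\end{equation}

Fix a nonnegative $\zeta\in C_c^\infty(B(0,1))$ of integral one, and put
$\zeta_\mu=\mu^3\zeta(\mu\,\cdot)$, $\Phi=\zeta_\mu*\Phi^0$ and
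$\Psi=\zeta_\mu*\Psi^0$. Then $\Theta$ is the periodization of
$\zeta_\mu$, which gives its bounds. Also $h\ge c\,\zeta_\mu*d^{-2}$, and
in particular $h\ge c\mu^2/9$ on $\{d\le2/\mu\}$. Convolving the second
inequality of \eqref{eq:singular} with $\zeta_\mu$ now proves
\eqref{eq:profile-lower}.

The integral of $d^{-2}$ over any ball of radius $1/\mu$ is at most
$C/\mu$. Therefore $|\nabla^j(\zeta_\mu*g)|\le C\mu^{2+j}$ for $j\le2$
whenever $|g|\le Cd^{-2}$. Applied to the functions in
\eqref{eq:singular}, this gives $h\le C\mu^2$ and the $C^3$ bound.
\end{proof}

\section{One step of the iteration: the construction}\label{sec:construction}

Let $Z$, $K$, $\omega$ and $\Lambda=\omega^b$ be as in
Proposition~\ref{prop:step}. We define the amplitudes, then the velocity
perturbation, and finally the other components of $Z^+$.

\subsection{Scales and amplitudes}

Set
\begin{equation}\label{eq:scales}
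\varepsilon=\Lambda^{-4},\qquad \lambda=\Lambda^9,\qquad
\mu=\Lambda^N,\qquad r=\frac1{\lambda\mu},\qquad m=4N+3 .
\end{equation}
The bumps will have spacing $1/\lambda$ and radius $r$, and the halos will
have amplitude $\varepsilon$. By \eqref{eq:exponents},
\begin{equation}\label{eq:relations}
\omega^3\le\Lambda,\qquad \Lambda^{16}\le\mu,\qquad
\mu^{s-3/2}\le\Lambda^{-24}.
\end{equation}
From now on $\omega$ is large enough, in terms of $s$, to absorb the
constants $C$.

Mollifying the indicator function of $K[3/(2\Lambda)]$ gives a smooth
cutoff $0\le\chi\le1$ which equals one on $K[1/\Lambda]$, is supported in
$K[2/\Lambda]$, and satisfies $|\partial^j\chi|\le C\Lambda^j$ for
$j\le3$. Its $m$th power obeys
\begin{equation}\label{eq:cutoff}
|\partial^j(\chi^m)|\le C\Lambda^j\chi^{m-j}\qquad(0\le j\le3).
\end{equation}

By \eqref{eq:level} and Lemma~\ref{lem:geometric}, the functions
$\alpha_k(M)$ are nonnegative, are supported in $K$, and have $C^1$ norm
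at most $C\Lambda$. Let $a_k$ be the space--time convolution of
$\alpha_k(M)$ with a standard nonnegative mollifier of radius $1/\lambda$.
Then $\chi=1$ near $K\cup\supp a_k$, and
\begin{equation}\label{eq:mollification}
|a_k-\alpha_k(M)|\le C\Lambda\lambda^{-1}.
\end{equation}
Each of the amplitudes $a=a_k$ and $a=\varepsilon\chi^m$ satisfies
\begin{equation}\label{eq:amplitudes}
0\le a\le C\Lambda,\qquad
|\partial^ja|\le C\Lambda\lambda^{j-1}\chi^{m-j}\qquad(1\le j\le3).
\end{equation}

\subsection{Traveling profiles and the velocity perturbation}

Take $\Phi,\Psi,\Theta,h$ from Lemma~\ref{lem:profiles} and $y_k$ from
Lemma~\ref{lem:collisions}. If $g$ is one of these profiles, or one of
their derivatives, we write
\[
g_k(t,x)=g\bigl(\lambda(x-\omega tk)-y_k\bigr).
\]
Since $\lambda$ is an integer, $g_k(t)$ is a function on $\TT^3$ with the
same mean as $g$. The bumps of $\Theta_k$ are centered at the points
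\[
X_{k,z}(t)=\lambda^{-1}(y_k+z)+\omega tk,\qquad z\in\ZZ^3 .
\]
By Lemma~\ref{lem:collisions}, any two centers are at distance at least
$d_0/\lambda>4r$, so the balls $B(X_{k,z}(t),2r)$ are disjoint. Let
$\Omega(t)\subset\TT^3$ be their union. It consists of $27\lambda^3$
balls, so that, using also \eqref{eq:profile-lower},
\begin{equation}\label{eq:Omega}
|\Omega(t)|\le C\mu^{-3},\qquad
\mu^2\,\mathbf 1_\Omega\le C\sum_kh_k .
\end{equation}
Define the smooth periodic fields
\begin{equation}\label{eq:w}
Y=\frac12\sum_{k,z}\beta\Bigl(\frac{x-X_{k,z}}r\Bigr)
\bigl(\omega k-u(t,X_{k,z})\bigr)\times(x-X_{k,z}),\qquad
w=\curl(\chi^mY),
\end{equation}
and put $u^+=u+w$.

\begin{lem}[Velocity perturbation]\label{lem:velocity}
The field $w$ is divergence-free and satisfies
\begin{gather}
|\nabla^jw|\le C\omega r^{-j}\chi^{m-1-j}\,\mathbf 1_\Omega
\qquad(j=0,1,2),\label{eq:w-pointwise}\\
\|(w,\nabla w)\|_{C^1}\le C\mu^4,\qquad
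\|w\|_{C_tH^s}\le\Lambda^{-3}.\label{eq:w-norms}
\end{gather}
In particular $|U^+|\le C\omega$. Moreover,
\begin{equation}\label{eq:w-bump}
|u^+-\omega k|\le C\Lambda r\qquad\text{wherever }a_k\Theta_k\ne0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:level}, the vector $v(t)=\omega k-u(t,X_{k,z}(t))$ satisfies
$|v|\le3\omega$ and $|v'|\le C\omega\Lambda$. Since $\Lambda\le1/r$ and the
summands of $Y$ have disjoint supports,
\[
|\nabla^jY|\le C\omega r^{1-j}\,\mathbf 1_\Omega,\qquad
|\partial_t\nabla^jY|\le C\omega^2r^{-j}\qquad(0\le j\le3).
\]
The product rule and \eqref{eq:cutoff} give \eqref{eq:w-pointwise}, and
also $\|(w,\nabla w)\|_{C^1}\le C\omega^2r^{-2}\le C\mu^4$. Interpolating
between $L^2$ and $H^2$, and using \eqref{eq:Omega} and
\eqref{eq:relations}, we find
\[
\|w\|_{C_tH^s}\le C\omega r^{-s}\mu^{-3/2}
=C\omega\lambda^s\mu^{s-3/2}\le C\Lambda^{1+14-24}\le\Lambda^{-3}.
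\]
If $a_k\Theta_k\ne0$ at $(t,x)$, then $|x-X_{k,z}|<r$ for some $z$, and
both cutoffs in \eqref{eq:w} equal one near $x$. As
$\curl(\frac12v\times x)=v$, we get
$u^+-\omega k=u(t,x)-u(t,X_{k,z})$, and \eqref{eq:w-bump} follows from
\eqref{eq:level}.
\end{proof}

\subsection{The density, the pressure and the new defect}

We add the bumps to the density, and withdraw from it slightly more mass
than the $27$ halos require. Set
\begin{equation}\label{eq:new-fields}
\rho^+=\rho+\sum_ka_k\Theta_k-28\varepsilon\chi,\qquad
\Pi^+=\Pi-\tfrac23\omega^2\sigma,\qquad
f_k=\lambda^{-2}\bigl(a_k\Phi_k+\varepsilon\chi^m\Psi_k\bigr),
\end{equation}
and define $M^+$ by the identity
\begin{equation}\label{eq:new-defect}
\cF(\rho^+,u^+,\Pi^+)+M^+
=\cF(\rho,u,\Pi)+M+\sum_k\cP_{\omega k}(f_k\Id).
\end{equation}
By Lemma~\ref{lem:potential}, $Z^+=(\rho^+,u^+,\Pi^+,M^+)$ is an
approximate solution. It equals $Z$ outside
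$\supp\chi\subset K[2/\Lambda]$. Written out, \eqref{eq:new-defect} is
\begin{equation}\label{eq:explicit}
M^+=M+\tfrac23\omega^2\sigma\Id+\rho\,U\otimes U-\rho^+U^+\otimes U^+
+\nabla w+\nabla w^T+\sum_k\cP_{\omega k}(f_k\Id).
\end{equation}
Inserting \eqref{eq:geometric} and the formula for $\rho^+$, we obtain
\begin{equation}\label{eq:decomposition}
M^+=\varepsilon S+E_1+E_2+E_3+E_4,
\end{equation}
where
\begin{align*}
S&=28\chi\,U^+\otimes U^++\chi^m\sum_k(h_k-1)\,\xi_k\otimes\xi_k,\\
E_1&=\sum_k\bigl(\alpha_k(M)-a_k\bigr)\,\xi_k\otimes\xi_k,\\
E_2&=\sum_k\Bigl(\cP_{\omega k}(f_k\Id)
-\bigl[a_k(\Theta_k-1)+\varepsilon\chi^m(h_k-1)\bigr]
\,\xi_k\otimes\xi_k\Bigr),\\
E_3&=\sum_ka_k\Theta_k\,\bigl(\xi_k\otimes\xi_k-U^+\otimes U^+\bigr),\\
E_4&=\rho\,\bigl(U\otimes U-U^+\otimes U^+\bigr)+\nabla w+\nabla w^T .
\end{align*}

\section{One step of the iteration: the estimates}\label{sec:estimates}

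We compare every term of \eqref{eq:decomposition} with the weight
\[
W=\chi+\chi^m\sum_kh_k .
\]
Each $h_k$ is positive with mean one, so $\|W\|_{C_tL^1}\le28$.

\subsection{The pointwise estimate}

\begin{lem}[The halos dominate the errors]\label{lem:pointwise}
The new defect satisfies
\[
\tfrac12\varepsilon W\le\sigma^+\le29\varepsilon W,\qquad
|M^+|\le C\omega^2\varepsilon W .
\]
\end{lem}

\begin{proof}
The entry $S_{00}=28\chi-27\chi^m+\chi^m\sum_kh_k$ lies between $W$ and
$28W$. Also $|S|\le C\omega^2W$, because $|\xi_k|+|U^+|\le C\omega$. It
therefore suffices to prove
\begin{equation}\label{eq:goal}
|E_1|+|E_2|+|E_3|+|E_4|\le\tfrac12\varepsilon W .
\end{equation}

\proofstep{Step 1: The four errors}
We claim that
\begin{equation}\label{eq:errors}
|E_i|\le C\Lambda^{-6}\chi^{m-2}\sum_kh_k\qquad(1\le i\le4).
\end{equation}
The term $E_1$ vanishes unless $\chi=1$, and
$|E_1|\le C\omega^2\Lambda\lambda^{-1}\le C\Lambda^{-7}$ by
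\eqref{eq:mollification}. This suffices, since $1\le Ch_k$.

For $E_2$, let $(a,g)$ be either $(a_k,\Phi)$ or
$(\varepsilon\chi^m,\Psi)$, and put $f=\lambda^{-2}ag_k$. The operator
$D=\partial_t+\omega k\cdot\nabla$ annihilates $g_k$ and $(\nabla g)_k$, so
\begin{align*}
\Delta f-a\,(\Delta g)_k
&=2\lambda^{-1}\nabla a\cdot(\nabla g)_k+\lambda^{-2}(\Delta a)\,g_k,\\
D\nabla f&=\lambda^{-1}(Da)\,(\nabla g)_k+\lambda^{-2}(D\nabla a)\,g_k,\\
D^2f&=\lambda^{-2}(D^2a)\,g_k .
\end{align*}
By \eqref{eq:scalar-potential}, \eqref{eq:amplitudes} and
\eqref{eq:profile-lower},
\[
\bigl|\cP_{\omega k}(f\Id)-a\,(\Delta g)_k\,\xi_k\otimes\xi_k\bigr|
\le C\omega^2\Lambda\lambda^{-1}\chi^{m-2}
\bigl(|g_k|+|(\nabla g)_k|\bigr)
\le C\Lambda^{-7}\chi^{m-2}h_k .
\]
Since $\Delta\Phi=\Theta-1$ and $\Delta\Psi=h-1$, summing over the two
pairs and over $k$ gives the claim for $E_2$.

The term $E_3$ vanishes unless $\chi=1$. By \eqref{eq:amplitudes},
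\eqref{eq:profile-upper} and \eqref{eq:w-bump},
\[
|E_3|\le C\Lambda\mu^3\cdot\omega\Lambda r\,\mathbf 1_\Omega
=C\omega\Lambda^2\lambda^{-1}\mu^2\,\mathbf 1_\Omega
\le C\Lambda^{-6}\mu^2\,\mathbf 1_\Omega .
\]
For $E_4$ we use $|\rho|\le\Lambda$, \eqref{eq:w-pointwise} and
\eqref{eq:relations}:
\[
|E_4|\le C\bigl(\Lambda\omega|w|+|\nabla w|\bigr)
\le C\omega\lambda\mu\,\chi^{m-2}\,\mathbf 1_\Omega
\le C\Lambda^{-6}\chi^{m-2}\mu^2\,\mathbf 1_\Omega .
\]
In both cases the claim follows from \eqref{eq:Omega}.

\proofstep{Step 2: The edge of the cutoff}
Where $\chi^2\ge1/\Lambda$, we have $\chi^{m-2}\le\Lambda\chi^m$.
Elsewhere $\chi^{m-2}=\chi\cdot\chi^{4N}\le\chi\mu^{-2}$, while
$h_k\le C\mu^2$ by \eqref{eq:profile-upper}. In either case
\[
\chi^{m-2}\sum_kh_k\le C\Lambda W .
\]
Thus \eqref{eq:errors} gives $|E_i|\le C\Lambda^{-5}W$. Since
$\varepsilon=\Lambda^{-4}$, this proves \eqref{eq:goal}.
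\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

\begin{proof}
The equations and the support property were established in
Section~\ref{sec:construction}. It remains to check the level of $Z^+$ and
the three displayed estimates.

\proofstep{Step 1: The level}
Lemmas~\ref{lem:pointwise} and~\ref{lem:velocity} give
\[
|M^+|\le C\omega^2\sigma^+\le c_0\Lambda\sigma^+,\qquad
|u^+|\le C\omega\le\Lambda .
\]
For the $C^1$ norms, crude bounds are enough. By \eqref{eq:amplitudes},
$\|(\Phi,\Psi)\|_{C^3}\le C\mu^4$ and the chain rule,
\[
\|a_k\Theta_k\|_{C^1}\le C\Lambda(\omega\lambda)\mu^4,\qquad
\|\cP_{\omega k}(f_k\Id)\|_{C^1}\le C\omega^2\|f_k\|_{C^3}
\le C\omega^2\lambda^{-2}\Lambda(\omega\lambda)^3\mu^4 .
\]
Both are at most $C\Lambda^{12}\mu^4\le C\mu^5$. Hence
$\|\rho^+\|_{C^1}\le C\mu^5$, and $\|(U^+,\nabla w)\|_{C^1}\le C\mu^4$ by
\eqref{eq:w-norms}. Since $|U^+|\le C\omega$, it follows that
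$\|\rho^+U^+\otimes U^+\|_{C^1}\le C\omega\mu^9$. The first three terms on
the right of \eqref{eq:explicit} have $C^1$ norm at most $C\Lambda^3$.
Altogether,
\[
\|(\rho^+,u^+,M^+)\|_{C^1}\le C\omega\mu^9\le\mu^{10}=\Lambda^b,
\]
so $Z^+$ has level $\Lambda$.

\proofstep{Step 2: The increments}
Lemma~\ref{lem:pointwise} gives
$\|\sigma^+\|_{C_tL^1}\le C\varepsilon$, and \eqref{eq:new-fields} gives
$\rho^+-\rho\ge-28\varepsilon$. With \eqref{eq:w-norms}, this proves
\eqref{eq:step-small}.

The $00$ entry of \eqref{eq:new-defect} is
$\rho^++\sigma^+=\rho+\sigma+\sum_k\Delta f_k$. Integrating over $\TT^3$
and using $\sigma^+\ge0$, we obtain at each time
\[
\int|\rho^+-\rho|\le\int(\rho^+-\rho)+56\varepsilon
\le\int\sigma+56\varepsilon,
\]
which implies \eqref{eq:step-mass}. Finally,
\[
|\rho^+U^+\otimes U^+-\rho\,U\otimes U|+|\Pi^+-\Pi|
\le C\omega^2\bigl(|\rho^+-\rho|+\Lambda\,\mathbf 1_\Omega+\sigma\bigr).
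\]
Integrating this inequality and using \eqref{eq:step-mass} and
\eqref{eq:Omega} gives \eqref{eq:step-flux}.
\end{proof}

\end{document}
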